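\documentclass[a4paper]{amsart}

\usepackage{geometry}
\usepackage{enumitem}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rad}{rad}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{construction}[theorem]{Construction}

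\title{The exact range of the fake degree conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J$ be a finite nilpotent algebra over the field with $q = p^f$ elements. The fake degree conjecture of Isaacs predicts that the character degrees of the group $1+J$ are the square roots of the sizes of its coadjoint orbits. It is known to be true if $J^p = 0$ and false in general. We prove that it holds for all $J$ with $J^n = 0$ if and only if $n \leq 2p$.

Our counterexamples have nilpotency class two, and exponent $p$ when $p$ is odd. The conjecture overestimates their number of linear characters by a factor of $q$, so it also fails asymptotically in every characteristic. We deduce that the Lie algebra of $J$ does not determine the character degrees of $1+J$. Finally, we show that for suitable varieties of rings the conjecture is equivalent to its special case for linear characters.
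\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper determines how far the orbit method computes the character degrees of an algebra group. Let $J$ be a finite nilpotent associative ring. The formal expressions $1+a$ with $a \in J$ form a group $1+J$, which is called an algebra group when $J$ is an algebra over a finite field $\F_q$. The basic example is the unitriangular group $U_n(q)$. The group $1+J$ acts by conjugation on $J$, and hence on the character group $\widehat{J}$ of the additive group of $J$. The orbits in $\widehat{J}$ are the coadjoint orbits.

\begin{definition}
The \emph{fake degrees} of $J$ are the numbers $|\cO|^{1/2}$, where $\cO$ runs through the coadjoint orbits. We say that $J$ \emph{satisfies the fake degree conjecture} if they agree, with multiplicities, with the degrees of the irreducible complex characters of $1+J$.
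\end{definition}

For an $\F_q$-algebra the two lists have the same length and the same sum of squares, and both consist of powers of $q$ by a theorem of Isaacs~\cite{Isa95}. Kirillov~\cite{Kir95} proposed a formula for the characters of $U_n(q)$ in terms of coadjoint orbits. This formula is incorrect~\cite{IK98}, and the fake degree conjecture, which is due to Isaacs (cf.~\cite{GJJ17}), retains its prediction for the degrees.

Let $p$ be the characteristic of $\F_q$. If $J^p = 0$, then the exponential map is available and the conjecture follows from the orbit method (cf.~\cite{Kaz77,San04}). Jaikin-Zapirain~\cite{Jai04} found a counterexample for $p = 2$. Garc\'ia-Rodr\'iguez, Jaikin-Zapirain and Jezernik~\cite{GJJ17} found counterexamples for every $p$, by proving that the augmentation ideal $I$ of the group algebra $\F_q[\pi]$ of a finite $p$-group satisfies
\[
	|(1+I)^{\mathrm{ab}}| = |I/[I,I]| \cdot |\mathrm{B}_0(\pi)|,
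\]
where $\mathrm{B}_0(\pi)$ is the Bogomolov multiplier. The left hand side counts the linear characters, while $|I/[I,I]|$ counts the fake degrees equal to $1$.

These results leave two questions. The first asks for the nilpotency index at which the conjecture stops being true. The second asks whether it remains true up to bounded factors under extension of the ground field, as the displayed formula might suggest. We answer both questions for every $p$.

\subsection{The range of the conjecture}
The conjecture holds in twice the range in which the exponential map is defined, and no further (cf. Theorem~\ref{theorem:positive} and Theorem~\ref{theorem:counterexample}).

\begin{maintheorem} \label{theoremA}
Let $q$ be a power of a prime $p$ and let $n \geq 1$. The following are equivalent:
\begin{enumerate}[leftmargin=2em, topsep=5pt, itemsep=5pt]
	\item Every finite $\F_q$-algebra $J$ with $J^n = 0$ satisfies the fake degree conjecture.
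	\item We have $n \leq 2p$.
\end{enumerate}
\end{maintheorem}

We prove the positive half in greater generality. It applies to every finite nilpotent ring of $p$-power order in which $J^a[J,J]J^b = 0$ whenever $a+b = 2p-2$.

\begin{example}
Theorem~\ref{theoremA} applies to the unipotent radical of any parabolic subgroup of $\mathrm{GL}_N(\F_q)$ with at most $2p$ blocks. It also applies to the largest quotient of $U_N(q)$ of nilpotency class less than $2p$. In both cases $N$ is arbitrary.
\end{example}

\subsection{Counterexamples of class two}
The negative half of Theorem~\ref{theoremA} is witnessed by explicit algebras, which also answer the second question. We write $G'$ for the commutator subgroup of a group $G$.

\begin{maintheorem} \label{theoremB}
For every prime $p$ there are finite $\F_p$-algebras $J_0$ and $J_1$, in which all products of length $2p+1$ vanish, with the following properties for every power $q$ of $p$.
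\begin{enumerate}[leftmargin=2em, topsep=5pt, itemsep=5pt]
	\item If $J = J_0 \otimes \F_q$, then $|(1+J)'| = q \cdot |[J,J]|$.
	\item If $J = J_1 \otimes \F_q$, then $|(1+J)'| = p^{-1} \cdot |[J,J]|$.
	\item In both cases $1+J$ has nilpotency class two, and it has exponent $p$ if $p$ is odd.
\end{enumerate}
\end{maintheorem}

Thus the conjecture fails in both directions at the first opportunity. Over an algebraically closed field, the first example is a unipotent group $1+J$ whose commutator subgroup has dimension $\dim [J,J] + 1$. Theorem~\ref{theoremB} also implies that no invariant of the Lie algebra of $J$ can replace the fake degrees (cf. Corollary~\ref{corollary:lie}).

\subsection{Reduction to linear characters}
Both the examples of~\cite{GJJ17} and those of Theorem~\ref{theoremB} are detected by linear characters. Our last result shows that this is to be expected (cf. Theorem~\ref{theorem:linear}). Let $\mathfrak{u}_3$ denote the ring of strictly upper triangular $3 \times 3$ matrices over $\F_p$.

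\begin{maintheorem} \label{theoremC}
Let $\cV$ be a class of finite nilpotent rings of $p$-power order which contains $\mathfrak{u}_3$ and is closed under subrings, quotients and finite products. Then every ring in $\cV$ satisfies the fake degree conjecture if and only if $|(1+J)'| = |[J,J]|$ for every $J$ in $\cV$.
\end{maintheorem}

\begin{warning}
Theorems~\ref{theoremA} and~\ref{theoremC} concern classes of rings. They do not decide the fake degree conjecture for the individual groups $U_n(q)$ with $n$ large, and we make no claim about that case.
\end{warning}

\subsection{Surface relations}
Our proof of the positive results constructs no characters. The character degrees and the fake degrees are encoded by the numbers of solutions in $J$ of the equations
\[
	\prod_{i=1}^g (1+x_i)(1+y_i)(1+x_i)^{-1}(1+y_i)^{-1} = 1 \qquad \text{and} \qquad \sum_{i=1}^g [x_i,y_i] = 0,
\]
respectively, as $g$ varies. We transform the first equation into the second by a change of variables. This requires the logarithm of the whole product of commutators, but not that of the individual elements $1+x_i$ and $1+y_i$. Since the product differs from $1$ only in degrees at least two, the first denominator $p$ appears in degree $2p$.

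The method of successive approximation that we use is classical. It appears in Labute's classification of Demushkin groups~\cite{Lab67} and in Massuyeau's construction of symplectic expansions over $\Q$~\cite{Mas12}. The correction term which arises in degree $2p$ is the first of the torsion classes predicted by Rains and constructed by Schedler~\cite{Sch16} in the Hochschild homology of preprojective algebras. Our counterexamples detect it in a truncation of the algebra of even differential forms with the Fedosov product (cf.~\cite{FS07}). There it becomes the familiar difference between logarithmic forms, which are fixed by the Cartier operator, and exact forms, which are killed by it (cf.~\cite{BK86}). We prove everything that we need from this circle of ideas. The only results used without proof are the Baker--Campbell--Hausdorff formula and the Frobenius--Mednykh formula~\eqref{equation:frobenius}.

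\section{Fake degrees and surface relations} \label{section:counting}

In this section we translate the fake degree conjecture into a comparison of two equations (cf. Proposition~\ref{proposition:criterion}). We fix a prime $p$ throughout. We write $[a,b] = ab-ba$, and $[J,J]$ denotes the additive subgroup generated by these elements.

\begin{notation} \label{notation:free}
For $g \geq 1$ and $n \geq 3$, let $T = T_{g,n}$ denote the quotient of the free associative algebra $\Z_{(p)}\langle x_1,y_1,\ldots,x_g,y_g\rangle$ by the words of length at least $n$. It is graded by word length. We let $T_m$ denote the part of degree $m$ and $\m$ the ideal of elements without constant term. Set
\[
	\omega = \sum_{i=1}^g [x_i,y_i], \qquad \zeta = \prod_{i=1}^g (1+x_i)(1+y_i)(1+x_i)^{-1}(1+y_i)^{-1},
\]
so that $\zeta \equiv 1+\omega$ modulo $\m^3$. All automorphisms of $T$ are understood to preserve $\m$.
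\end{notation}

Let $J$ be a finite ring of $p$-power order with $J^n = 0$. Then $J^{2g}$ is the set of ring homomorphisms $\m \to J$. For $f \in \m$, we define
\[
	N_J(f) = |\{\mathbf{a} \in J^{2g} \mid f(\mathbf{a}) = 0\}|.
\]
Precomposition with an automorphism $\varphi$ of $T$ permutes $J^{2g}$, so that
\begin{equation} \label{equation:invariance}
	N_J(\varphi(f)) = N_J(f).
\end{equation}
The Frobenius--Mednykh formula (cf.~\cite[Appendix A]{LZ04}) counts the $2g$-tuples in a finite group $G$ whose product of commutators is trivial. For $G = 1+J$ it reads
\begin{equation} \label{equation:frobenius}
	N_J(\zeta-1) = |J|^{2g-1} \sum_{\chi \in \Irr(1+J)} \chi(1)^{2-2g}.
\end{equation}
The additive counterpart is standard, and we include the proof. For $\lambda \in \widehat{J}$, let $\rad(\lambda)$ denote the subgroup of those $a \in J$ for which $\lambda([a,b]) = 1$ for all $b \in J$.

\begin{lemma} \label{lemma:orbits}
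The coadjoint orbit of $\lambda$ has $|J : \rad(\lambda)|$ elements. Moreover, we have
\[
	N_J(\omega) = |J|^{2g-1} \sum_{\cO} |\cO|^{1-g},
\]
where the sum is taken over the coadjoint orbits.
\end{lemma}

\begin{proof}
An element $u = 1+a$ fixes $\lambda$ precisely if $\lambda(ucu^{-1}) = \lambda(c)$ for all $c \in J$. After the substitution $c = bu$, this says that $\lambda(ub-bu) = 1$ for all $b \in J$. Hence the stabilizer of $\lambda$ is $1+\rad(\lambda)$, which proves the first assertion. By orthogonality of characters,
\[
	N_J(\omega) = \frac{1}{|J|} \sum_{\lambda \in \widehat{J}} \Big( \sum_{a,b \in J} \lambda([a,b]) \Big)^g = \frac{1}{|J|} \sum_{\lambda \in \widehat{J}} \big( |J| \cdot |\rad(\lambda)| \big)^g.
\]
Grouping the terms into orbits gives the second assertion.
\end{proof}

\begin{remark} \label{remark:linear}
By Lemma~\ref{lemma:orbits}, the fake degrees depend only on the Lie ring of $J$, and exactly $|J : [J,J]|$ of them are equal to $1$. In particular, the fake degree conjecture for $J$ implies that $|(1+J)'| = |[J,J]|$.
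\end{remark}

\begin{proposition} \label{proposition:criterion}
The ring $J$ satisfies the fake degree conjecture if and only if $N_J(\zeta-1) = N_J(\omega)$ for every $g \geq 1$.
\end{proposition}

\begin{proof}
By~\eqref{equation:frobenius} and Lemma~\ref{lemma:orbits}, these equalities say that the finite multisets $\{\chi(1)^{-2}\}$ and $\{|\cO|^{-1}\}$ have the same power sums in all degrees $g-1 \geq 0$. By the Vandermonde determinant, this happens precisely when the multisets are equal.
\end{proof}

\section{Normal forms for the surface relation} \label{section:normalform}

The aim of this section is to describe the units of $T$ into which $\zeta$ can be transformed by a change of variables (cf. Proposition~\ref{proposition:darboux}). We then apply this description three times: below degree $2p$, in degree $2p$, and modulo the identities of a given ring.

\subsection{Unimodular units}
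Let $T_\Q = T \otimes \Q$. The module $T/[T,T]$ is free over $\Z_{(p)}$ on the words of length less than $n$ taken up to cyclic rotation. In particular it has no torsion, so that
\begin{equation} \label{equation:saturated}
	T \cap [T_\Q,T_\Q] = [T,T].
\end{equation}

\begin{definition}
A unit $u \in 1+\m$ is \emph{unimodular} if $\log(u) \in [T_\Q,T_\Q]$.
\end{definition}

The logarithm is formed in $T_\Q$ and is allowed to have denominators. By the Baker--Campbell--Hausdorff formula, we have $\log(uv) \equiv \log(u) + \log(v)$ modulo $[T_\Q,T_\Q]$. Therefore the unimodular units form a subgroup of $1+\m$ which contains the commutator subgroup, and hence $\zeta$. This subgroup is preserved by every automorphism of $T$.

\begin{proposition} \label{proposition:darboux}
Let $v$ be a unimodular unit with $v \equiv 1+\omega$ modulo $\m^3$. Then there is an automorphism $\varphi$ of $T$ which induces the identity on $\m/\m^2$ and satisfies $\varphi(\zeta) = v$.
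\end{proposition}

\begin{proof}
We have $\zeta \equiv v$ modulo $\m^3$, and $\m$ is nilpotent. By induction, it suffices to prove the following: if $u$ is unimodular and $u \equiv v$ modulo $\m^m$ for some $m \geq 3$, then there is an automorphism $\varphi$ inducing the identity on $\m/\m^2$ with $\varphi(u) \equiv v$ modulo $\m^{m+1}$.

Let $h \in T_m$ be the component of $v-u$ in degree $m$. Then $\log(vu^{-1}) \equiv h$ modulo terms of higher degree. Since $vu^{-1}$ is unimodular and $[T_\Q,T_\Q]$ is graded, it follows from~\eqref{equation:saturated} that $h \in [T,T]$. The identity
\[
	[ab,c] = [a,bc] + [b,ca]
\]
shows that $[T,T]$ is spanned by the commutators of generators with words. We may therefore write
\[
	h = \sum_{i=1}^g \big( [a_i,y_i] + [x_i,b_i] \big), \qquad a_i,b_i \in T_{m-1}.
\]
Define $\varphi(x_i) = x_i+a_i$ and $\varphi(y_i) = y_i+b_i$. As $m-1 \geq 2$, this endomorphism induces the identity on $\m/\m^2$ and is thus an automorphism. We have
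\[
	\varphi(\omega) = \omega + h + \sum_{i=1}^g [a_i,b_i],
\]
and the last sum has degree $2m-2 \geq m+1$. Furthermore, $\varphi$ changes a word of length at least $3$ only in degrees at least $3+(m-2) = m+1$. Since $u \equiv 1+\omega$ modulo $\m^3$, we conclude that $\varphi(u) \equiv u+h \equiv v$ modulo $\m^{m+1}$.
\end{proof}

\subsection{The conjecture below degree $2p$}
We will use the truncated exponential
\[
	e(\omega) = \sum_{j=0}^{p-1} \frac{\omega^j}{j!} \in T.
\]
Observe that $e(\omega)-1$ is the product of $\omega$ with an element of $1+\m$. The following result contains the implication $(2) \Rightarrow (1)$ of Theorem~\ref{theoremA}. In its statement, a factor $J^0$ is to be omitted.

\begin{theorem} \label{theorem:positive}
Let $J$ be a finite nilpotent ring of $p$-power order. Assume that $J^a[J,J]J^b = 0$ for all $a,b \geq 0$ with $a+b = 2p-2$. Then $J$ satisfies the fake degree conjecture.
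\end{theorem}

\begin{proof}
Fix $g \geq 1$. In $T_{g,2p}$ we have $\omega^p = 0$, so that $\log e(\omega) = \omega$ and $e(\omega)$ is unimodular. By Proposition~\ref{proposition:darboux}, some automorphism of $T_{g,2p}$ inducing the identity on $\m/\m^2$ carries $\zeta$ to $e(\omega)$.

Choose $n \geq 2p$ with $J^n = 0$. By lifting the images of the generators, we obtain an automorphism $\varphi$ of $T = T_{g,n}$ for which
\[
	\delta = \varphi(\zeta) - e(\omega) \in \m^{2p}.
\]
Both $\varphi(\zeta)$ and $e(\omega)$ map to $1$ in the largest commutative quotient of $T$. Thus $\delta$ lies in the commutator ideal of $T$, which is graded. It follows that $\delta$ is a linear combination of elements $w[z,z']w'$, where $z$ and $z'$ are generators and the words $w$ and $w'$ have total length at least $2p-2$. By assumption, these vanish identically on $J$. Using~\eqref{equation:invariance}, we obtain
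\[
	N_J(\zeta-1) = N_J(\varphi(\zeta)-1) = N_J(e(\omega)-1) = N_J(\omega).
\]
The theorem now follows from Proposition~\ref{proposition:criterion}.
\end{proof}

\subsection{The first correction}
In degree $2p$ the exponential acquires the term $\omega^p/p!$. This term is not integral, but its class modulo commutators is.

\begin{construction} \label{construction:correction}
Let $T = T_{g,2p+1}$. For any elements $a_1,\ldots,a_r$ of $T$, we have
\[
	(a_1+\cdots+a_r)^p \equiv a_1^p+\cdots+a_r^p \pmod{[T,T]+pT}.
\]
Indeed, the cyclic group of order $p$ acts freely by rotation on the nonconstant sequences of indices in the expansion, and rotation does not change a product modulo $[T,T]$. As $(x_iy_i)^p \equiv (y_ix_i)^p$ modulo $[T,T]$, it follows that $\omega^p \in [T,T]+pT$. We choose $\omega^{(p)} \in T_{2p}$ with
\[
	\omega^p \equiv p\,\omega^{(p)} \pmod{[T,T]}.
\]
\end{construction}

\begin{example}
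For $p = 2$ and $g = 1$, we may take $\omega^{(2)} = x_1y_1x_1y_1 - x_1^2y_1^2$.
\end{example}

This element repairs the conjecture in the first case that Theorem~\ref{theorem:positive} does not cover.

\begin{proposition} \label{proposition:correction}
Let $J$ be a finite $\F_p$-algebra with $J^{2p+1} = 0$. For every $g \geq 1$, we have
\[
	\sum_{\chi \in \Irr(1+J)} \chi(1)^{2-2g} = |J|^{1-2g} \, N_J(\omega - \omega^{(p)}).
\]
\end{proposition}

\begin{proof}
In $T = T_{g,2p+1}$, consider the unit $v = e(\omega) + \omega^{(p)}/(p-1)!$. In $T_\Q$ we have $v = \exp(\omega) + \kappa$, where
\[
	\kappa = \frac{p\,\omega^{(p)} - \omega^p}{p!} \in [T_\Q,T_\Q].
\]
Since $\kappa$ has degree $2p$, it is annihilated by $\m$ on both sides, so $\log(v) = \omega+\kappa$. Thus $v$ is unimodular, and Proposition~\ref{proposition:darboux} gives $N_J(\zeta-1) = N_J(v-1)$. By Wilson's theorem, the equation $v = 1$ on $J$ reads $e(\omega)-1 = \omega^{(p)}$. This is equivalent to $\omega = \omega^{(p)}$, because $e(\omega)-1 \in \omega(1+\m)$ and $\omega^{(p)}\m = 0$. We conclude by~\eqref{equation:frobenius}.
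\end{proof}

\subsection{Reduction to linear characters}
We now prove a more precise form of Theorem~\ref{theoremC}.

\begin{theorem} \label{theorem:linear}
Let $\cV$ be a class of finite nilpotent rings of $p$-power order which contains $\mathfrak{u}_3$ and is closed under subrings, quotients and finite products. The following are equivalent:
\begin{enumerate}[leftmargin=2em, topsep=5pt, itemsep=5pt]
	\item Every $J \in \cV$ satisfies the fake degree conjecture.
	\item We have $|(1+J)'| = |[J,J]|$ for every $J \in \cV$.
	\item If $J \in \cV$ and $z \in [J,J]$ satisfies $zJ = Jz = 0$, then $1+z \in (1+J)'$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1) \Rightarrow (2)$ is Remark~\ref{remark:linear}. Assume $(2)$, and let $z \in J$ be as in $(3)$. Then $Z = \Z z$ is an ideal contained in $[J,J]$. Comparing $(2)$ for $J$ and for $J/Z$ gives $|(1+J)' \cap (1+Z)| = |Z|$, which proves $(3)$.

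Assume $(3)$, and let $J \in \cV$. Fix $g \geq 1$, choose $n \geq 3$ with $J^n = 0$, and let $T = T_{g,n}$. Let $I$ be the intersection of the kernels of all ring homomorphisms $\m \to J \times \mathfrak{u}_3$. There are finitely many of these, so $\m/I \in \cV$. Set
\[
	\mathfrak{a} = \m\omega T + T\omega\m \subseteq \m^3, \qquad B = \m/(I+\mathfrak{a}) \in \cV.
\]
The image of $\omega$ lies in $[B,B]$ and is annihilated by $B$ on both sides. The map $1+\m \to 1+B$ is surjective, hence surjective on commutator subgroups. Therefore $(3)$ provides an element
\[
	v = 1+\omega+\iota+\alpha \in (1+\m)', \qquad \iota \in I, \quad \alpha \in \mathfrak{a}.
\]

We first show that $N_J(v-1) = N_J(\zeta-1)$. Since $v$ is a product of commutators, we have $v \equiv 1+\omega'$ modulo $\m^3$, where $\omega'$ is a linear combination of commutators of generators. In particular, $\iota$ lies in $\m^2$ and has quadratic part $\omega'-\omega$. Given distinct generators $z$ and $z'$, evaluate $\iota$ in $\mathfrak{u}_3$ by sending $z$ and $z'$ to the matrix units $E_{12}$ and $E_{23}$ and the other generators to zero. This shows that the coefficient of $zz'$ in $\omega'-\omega$ is divisible by $p$. Hence the alternating coefficient matrix of $\omega'$ is invertible over the local ring $\Z_{(p)}$. A choice of symplectic basis yields a linear change of variables $\psi$ with $\psi(\omega') = \omega$. Proposition~\ref{proposition:darboux} applies to $\psi(v)$, and the claim follows from~\eqref{equation:invariance}.

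It remains to show that $N_J(v-1) = N_J(\omega)$. Let $\mathbf{a} \in J^{2g}$, and let $K$ be the ideal of $J$ generated by $\omega(\mathbf{a})$. We have
\[
	v(\mathbf{a})-1 = \omega(\mathbf{a}) + \alpha(\mathbf{a}), \qquad \alpha(\mathbf{a}) \in JK+KJ.
\]
If $\omega(\mathbf{a}) = 0$, then $v(\mathbf{a}) = 1$. Conversely, if $v(\mathbf{a}) = 1$, then $K \subseteq JK+KJ$, so $K = 0$ because $J$ is nilpotent. Now $(1)$ follows from Proposition~\ref{proposition:criterion}.
\end{proof}

\section{Counterexamples in degree $2p$} \label{section:counterexamples}

In this section we prove Theorem~\ref{theoremB}. We construct algebras in which the additive commutators are exact two-forms and the group commutators are logarithmic two-forms. We then compare the subgroups that these generate. Throughout, $k$ is a field of characteristic $p$.

\subsection{An algebra of two-forms}
Let $S = k[t_1,t_2,t_3,t_4]/(t_1^p,t_2^p,t_3^p,t_4^p)$, with maximal ideal $\n$. Let $\Omega^\ast$ be the exterior algebra over $S$ on $dt_1,\ldots,dt_4$, with its usual differential $d$. We grade $\Omega^\ast$ by giving both $t_i$ and $dt_i$ weight one, so that $d$ preserves weights. Let $\overline{S}$, $\overline{\n}$ and $M$ denote the quotients of $S$, $\n$ and $\Omega^2$ by the elements of weight greater than $2p$. We write $M_m$ for the part of $M$ of weight $m$.

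\begin{construction} \label{construction:algebra}
Define $\beta : S \times S \to \Omega^2$ by
\[
	\beta(f,h) =
	\begin{cases}
		\tfrac{1}{2}\, df \wedge dh & \text{if $p$ is odd}, \\[3pt]
		\sum_{i<j} \partial_i f \, \partial_j h \; dt_i \wedge dt_j & \text{if $p = 2$}.
	\end{cases}
\]
In both cases $\beta$ preserves weights, is a derivation in each variable, and satisfies $\beta(f,h)-\beta(h,f) = df \wedge dh$. The formula
\[
	(f,\eta)(h,\theta) = (fh,\; f\theta + h\eta + \beta(f,h))
\]
makes $A = \overline{S} \oplus M$ a graded algebra with unit $(1,0)$. Associativity amounts to the identity
\[
	f\beta(h,l) + \beta(f,hl) = \beta(fh,l) + l\beta(f,h),
\]
which follows from the Leibniz rule. The summand $M$ is a central ideal of square zero, and every $S$-submodule of $M$ is an ideal of $A$.
\end{construction}

For elements $a = (f,\eta)$ and $b = (h,\theta)$ of $A$, we have $[a,b] = df \wedge dh \in M$. If $a$ and $b$ are units, it follows that
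\begin{equation} \label{equation:commutator}
	aba^{-1}b^{-1} = 1 + [a,b]a^{-1}b^{-1} = 1 + \frac{df \wedge dh}{fh}.
\end{equation}

\begin{notation}
Let $L \subseteq M$ be the subgroup generated by the forms $df \wedge dh$ with $f,h \in \n$. It is a graded $k$-subspace which contains $M_2$, and we write $L^+$ for its part of weight at least three. Let $W \subseteq M$ be the subgroup generated by the forms $(df \wedge dh)/fh$ with $f,h \in 1+\n$. Finally, define an additive map $F : M_2 \to M_{2p}$ by
\[
	F\Big( \sum_{i<j} c_{ij} \, dt_i \wedge dt_j \Big) = \sum_{i<j} c_{ij}^p \, t_i^{p-1}t_j^{p-1} \, dt_i \wedge dt_j.
\]
\end{notation}

\subsection{Logarithmic forms and exact forms}
The group $W$ is obtained from $L = M_2 \oplus L^+$ by replacing $M_2$ with the graph of $F$.

\begin{lemma} \label{lemma:logarithmic}
We have $W = \{\eta + F(\eta) + \ell \mid \eta \in M_2, \ \ell \in L^+\}$.
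\end{lemma}

\begin{proof}
Let $\Theta$ be the additive automorphism of $M$ which is given by $\eta \mapsto \eta + F(\eta)$ on $M_2$ and by the identity in higher weights. We must show that $W = \Theta(L)$.

The expression $(df \wedge dh)/fh$ takes products to sums in each variable. The group $1+\n$ is generated by the elements $1+ct^\mu$, where $c \in k$ and $t^\mu$ is a nonconstant monomial. Hence $W$ is generated by the forms associated with $f = 1+ct^\mu$ and $h = 1+c't^\nu$, which are
\[
	\gamma = \sum_{a,b \geq 1} (-c)^a(-c')^b \, t^{(a-1)\mu+(b-1)\nu} \, d(t^\mu) \wedge d(t^\nu).
\]
The term indexed by $(a,b)$ has weight $a|\mu|+b|\nu|$. If $p$ does not divide $a$, then this term lies in $L$, because
\[
	d\big(t^{a\mu+(b-1)\nu}\big) \wedge d(t^\nu) = a \, t^{(a-1)\mu+(b-1)\nu} \, d(t^\mu) \wedge d(t^\nu).
\]
By symmetry, the same holds if $p$ does not divide $b$. If $p$ divides both $a$ and $b$, then the term has weight greater than $2p$ and vanishes in $M$, unless $a = b = p$ and $|\mu| = |\nu| = 1$. In this remaining case it equals $F(cc' \, d(t^\mu) \wedge d(t^\nu))$.

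Consequently $\gamma = \Theta(\ell)$, where $\ell \in L$ is congruent to $cc' \, d(t^\mu) \wedge d(t^\nu)$ modulo elements of $L$ of weight greater than $|\mu|+|\nu|$. This shows that $\Theta^{-1}(W) \subseteq L$. The forms $cc' \, d(t^\mu) \wedge d(t^\nu)$ generate $L$ additively, so descending induction on the weight gives equality.
\end{proof}

\begin{lemma} \label{lemma:nonvanishing}
Let $\sigma = dt_1 \wedge dt_2 + dt_3 \wedge dt_4$. Then $F(\sigma) \notin L^+ + \n\sigma$.
\end{lemma}

\begin{proof}
Suppose otherwise. Passing to components of weight $2p$, we obtain an equation
\[
	F(\sigma) = \ell + f\sigma
\]
in $\Omega^2$, where $\ell$ is a linear combination of forms $d(t^\mu) \wedge d(t^\nu)$ and $f \in S$. We compare the coefficients of $t_1^{p-1}t_2^{p-1} \, dt_1 \wedge dt_2$. On the left hand side this coefficient is $1$.

A form $d(t^\mu) \wedge d(t^\nu)$ can contribute only if $\mu+\nu = (p,p,0,0)$. In that case its contribution is
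\[
	\mu_1\nu_2 - \mu_2\nu_1 = p(\mu_1-\mu_2) = 0.
\]
The contribution of $f\sigma$ is the coefficient of $t_1^{p-1}t_2^{p-1}$ in $f$. The forms $F(\sigma)$ and $\ell$ are closed, so $df \wedge \sigma = 0$. The component of $df \wedge \sigma$ at $dt_1 \wedge dt_3 \wedge dt_4$ is $\partial_1 f$, so $\partial_1 f = 0$. As $p-1$ is nonzero in $k$, the monomial $t_1^{p-1}t_2^{p-1}$ does not occur in $f$. This is a contradiction.
\end{proof}

\subsection{The commutator subgroup}
We impose a single relation on the augmentation ideal of $A$.

\begin{construction} \label{construction:Js}
For $s \in k$, let $P_s \subseteq M$ be the $S$-submodule generated by $\sigma + sF(\sigma)$. Since $\n$ annihilates $M_{2p}$, we have
\[
	P_s = k(\sigma + sF(\sigma)) \oplus \n\sigma.
\]
Define $J_s(k) = \overline{\n} \oplus M/P_s$, with the product induced from $A$. It is a quotient of a graded algebra concentrated in weights $1,\ldots,2p$, so that $J_s(k)^{2p+1} = 0$. For $s \in \{0,1\}$ we put $J_s = J_s(\F_p)$, and then $J_s(k) = J_s \otimes k$.
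\end{construction}

\begin{theorem} \label{theorem:counterexample}
Let $J = J_s(k)$ and $G = 1+J$.
\begin{enumerate}[leftmargin=2em, topsep=5pt, itemsep=5pt]
	\item The group $G$ has nilpotency class two. If $p$ is odd, then $a^p = 0$ for every $a \in J$, so that $G$ has exponent $p$.
	\item If $k$ is finite, then
	\[
		\frac{|G'|}{|[J,J]|} = \frac{|\{c \in k \mid sc = 0\}|}{|\{c \in k \mid sc = c^p\}|}.
	\]
	\item If $k$ is algebraically closed and $s = 0$, then $\dim G' = \dim [J,J] + 1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The subspace $[J,J]$ is the image of $L$ in $M/P_s$. By~\eqref{equation:commutator}, the group $G'$ is the image of $W$ in the central subgroup $1+M/P_s \cong M/P_s$. It is nontrivial because $M_2 \neq k\sigma$, so $G$ has class two. If $p$ is odd, then $\beta(f^j,f) = 0$ for all $j$, and hence $(f,\eta)^j = (f^j, jf^{j-1}\eta)$. For $j = p$ and $f \in \overline{\n}$ this is zero, which proves $(1)$.

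For $\epsilon \in \{0,1\}$, put
\[
	L(\epsilon) = \{\eta + \epsilon F(\eta) + \ell \mid \eta \in M_2, \ \ell \in L^+\}.
\]
Then $L(0) = L$, and $L(1) = W$ by Lemma~\ref{lemma:logarithmic}. Every element of $P_s$ has a unique expression $c(\sigma+sF(\sigma)) + \theta$ with $c \in k$ and $\theta \in \n\sigma$. Its component of weight two is $c\sigma$, and $F(c\sigma) = c^pF(\sigma)$. It therefore lies in $L(\epsilon)$ precisely if
\[
	(sc - \epsilon c^p)F(\sigma) + \theta \in L^+.
\]
By Lemma~\ref{lemma:nonvanishing}, this means that $sc = \epsilon c^p$ and $\theta \in L^+$. Thus
\begin{equation} \label{equation:kernel}
	L(\epsilon) \cap P_s \cong \{c \in k \mid sc = \epsilon c^p\} \times (L^+ \cap \n\sigma).
\end{equation}
If $k$ is finite, then $L(0)$ and $L(1)$ have the same order, and $(2)$ follows. If $k$ is algebraically closed, then they are closed subgroups of $M$ of the same dimension. For $s = 0$, the first factor in~\eqref{equation:kernel} is $k$ when $\epsilon = 0$ and is trivial when $\epsilon = 1$. This proves $(3)$.
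\end{proof}

\begin{proof}[Proof of Theorems~\ref{theoremA} and~\ref{theoremB}]
For $k = \F_q$, the ratio in Theorem~\ref{theorem:counterexample} is $q$ if $s = 0$ and $1/p$ if $s = 1$. This proves Theorem~\ref{theoremB}. By Remark~\ref{remark:linear}, the algebra $J_0 \otimes \F_q$ violates the fake degree conjecture, so the first assertion of Theorem~\ref{theoremA} fails for $n \geq 2p+1$. It holds for $n \leq 2p$ by Theorem~\ref{theorem:positive}.
\end{proof}

We end by showing that a correction such as Proposition~\ref{proposition:correction} has to use the associative product.

\begin{corollary} \label{corollary:lie}
For every prime power $q$, there are finite nilpotent $\F_q$-algebras $J$ and $K$ with isomorphic Lie algebras such that $1+J$ and $1+K$ have different numbers of linear characters. If $q$ is odd, they may be chosen to be isomorphic as restricted Lie algebras.
\end{corollary}

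\begin{proof}
Let $J = J_0 \otimes \F_q$, and choose a basis $e_1,\ldots,e_r$ of a complement of the central subspace $[J,J]$. Let $K$ be the same vector space with the following product. We set $e_i \cdot e_j = [e_i,e_j]$ for $i<j$ and $e_i \cdot e_j = 0$ for $i \geq j$, and we let $[J,J]$ annihilate $K$ on both sides. All triple products vanish, so $K$ is associative, and it has the same Lie bracket as $J$. If $p$ is odd, then the $p$th power map is zero on both algebras.

Since $K^3 = 0$, Theorem~\ref{theorem:positive} shows that $1+K$ has $|J : [J,J]|$ linear characters. By Theorem~\ref{theoremB}, the group $1+J$ has $|J : [J,J]|/q$ of them.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BK86}
S.~Bloch and K.~Kato.
\newblock $p$-adic \'etale cohomology.
\newblock {\em Publications Math\'ematiques de l'IH\'ES}, 63:107--152, 1986.

\bibitem{FS07}
B.~Feigin and B.~Shoikhet.
\newblock On $[A,A]/[A,[A,A]]$ and on a $W_n$-action on the consecutive commutators of free associative algebras.
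\newblock {\em Mathematical Research Letters}, 14(5):781--795, 2007.

\bibitem{GJJ17}
J.~Garc\'ia-Rodr\'iguez, A.~Jaikin-Zapirain, and U.~Jezernik.
\newblock Units of group rings, the {B}ogomolov multiplier and the fake degree conjecture.
\newblock {\em Mathematical Proceedings of the Cambridge Philosophical Society}, 163(1):115--123, 2017.

\bibitem{Isa95}
I.~M. Isaacs.
\newblock Characters of groups associated with finite algebras.
\newblock {\em Journal of Algebra}, 177(3):708--730, 1995.

\bibitem{IK98}
I.~M. Isaacs and D.~Karagueuzian.
\newblock Conjugacy in groups of upper triangular matrices.
\newblock {\em Journal of Algebra}, 202(2):704--711, 1998.

\bibitem{Jai04}
A.~Jaikin-Zapirain.
\newblock A counterexample to the fake degree conjecture.
\newblock {\em Chebyshevski\u{\i} Sbornik}, 5(1):188--192, 2004.

\bibitem{Kaz77}
D.~Kazhdan.
\newblock Proof of {S}pringer's hypothesis.
\newblock {\em Israel Journal of Mathematics}, 28(4):272--286, 1977.

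\bibitem{Kir95}
A.~A. Kirillov.
\newblock Variations on the triangular theme.
\newblock In {\em Lie groups and Lie algebras: E.~B.~Dynkin's Seminar}, pages 43--73. American Mathematical Society, 1995.

\bibitem{Lab67}
J.~Labute.
\newblock Classification of {D}emushkin groups.
\newblock {\em Canadian Journal of Mathematics}, 19:106--132, 1967.

\bibitem{LZ04}
S.~Lando and A.~Zvonkin.
\newblock {\em Graphs on surfaces and their applications}.
\newblock Springer, 2004.
\newblock With an appendix by D.~Zagier.

\bibitem{Mas12}
G.~Massuyeau.
\newblock Infinitesimal {M}orita homomorphisms and the tree-level of the {LMO} invariant.
\newblock {\em Bulletin de la Soci\'et\'e Math\'ematique de France}, 140(1):101--161, 2012.

\bibitem{San04}
J.~Sangroniz.
\newblock Characters of algebra groups and unitriangular groups.
\newblock In {\em Finite groups 2003}, pages 335--349. de Gruyter, 2004.

\bibitem{Sch16}
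T.~Schedler.
\newblock Zeroth {H}ochschild homology of preprojective algebras over the integers.
\newblock {\em Advances in Mathematics}, 299:451--542, 2016.

\end{thebibliography}

\end{document}
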